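\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\bq}{\mathbf q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{\textbf{On L\'evy processes whose Wiener-Hopf factors can be found in closed form}}
\author{Claude}
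\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the L\'evy processes whose Wiener-Hopf factors are differentially algebraic, assuming only that the process has an exponential moment or a piecewise analytic Laplace exponent $\psi$. Coefficients may be arbitrary functions that are meromorphic in the space variable, so the notion covers infinite products over roots as well as finite formulas in arbitrary special functions of one variable. We prove that the factor satisfies an algebraic partial differential equation if and only if $\psi$ satisfies an algebraic differential equation of the first order, or $q-\psi(z)$ is a ratio of two polynomials in $q$ whose coefficients are meromorphic in opposite half-planes. A second theorem settles the same question for ordinary differential equations. This gives a precise and corrected form of a principle proposed by Kuznetsov and Peng. As an application, the factors of a CGMY process of index $Y\in(0,1)\cup(1,2)$ are given by quadratures when $Y$ is rational and have no closed form when $Y$ is irrational. We also construct a family of tempered stable processes with an explicit factorization.
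\end{abstract}

\section{Introduction}\label{sec_intro}

Many questions about a real L\'evy process $X$, from ruin probabilities to prices of barrier options, come down to describing how $X$ leaves a half-line. Write $S_t$ and $I_t$ for the running supremum and infimum, and $\ee(q)$ for an independent exponential time of rate $q$. The answers are then encoded in the Wiener-Hopf factors
\[
\phi^+(q,z)=\e\big[e^{zS_{\ee(q)}}\big],\quad \re(z)\le 0,\qquad\quad
\phi^-(q,z)=\e\big[e^{zI_{\ee(q)}}\big],\quad \re(z)\ge 0 .
\]
They can always be written in terms of the Laplace exponent $\psi(z)=\ln\e[e^{zX_1}]$ by means of a definite integral with parameters \cite{BD}, and this integral has a good deal of structure when the jumps are completely monotone \cite{Rogers,Kwasnicki}. Much effort has gone into finding processes for which it can be evaluated.

The resulting list is short. Besides the spectrally one-sided processes, it contains processes whose positive jumps have rational transform \cite{LM}, meromorphic processes \cite{KKP}, and processes with bounded positive jumps \cite{KP}. In these cases one of the factors is a product over the solutions of $\psi(z)=q$. For strictly stable processes the factor is a finite product in the classes found by Doney \cite{Doney}, involves the Clausen function when the index is rational, and is a ratio of double gamma functions in general \cite{Kuz}. Hackmann \cite{Hackmann} treated the normal inverse Gaussian (NIG) process. The variance gamma (VG) and CGMY processes, which are among the most used models, are missing.

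Kuznetsov and Peng \cite{KP} proposed an explanation, which they called a meta-theorem: an explicit factorization should exist exactly when $\psi$ continues meromorphically to one of the two half-planes. They attributed the absence of formulas for VG and CGMY to the branch points of their exponents. The stable and NIG examples show that the principle cannot be literally true. We are not aware of a correct version in the literature, nor of a proof that a formula is impossible for CGMY.

In this paper we give both. To prove that there is no formula one has to say what a formula is, and we use a generous notion going back to Ostrowski \cite{Ostrowski}: the function should satisfy some algebraic partial differential equation. We allow the coefficients to be any functions meromorphic in $z$, so that infinite products over roots come for free. Every finite expression built from such functions and from arbitrary analytic functions of one variable, with derivatives and primitives permitted, passes this test. Our main result is that a Wiener-Hopf factor passes it for exactly two reasons. The first is a polynomial identity for $q-\psi(z)$, of which the condition of Kuznetsov and Peng is the simplest case and Doney's classes are another. The second is an algebraic relation between $\psi$ and $\psi'$, which accounts for the stable and NIG formulas.

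The closest results that we know concern other problems. Differentially algebraic generating functions of walks in a quadrant were studied in \cite{DHRS}, and the stationary laws of reflected Brownian motion in a wedge were classified in \cite{BEFHR}. From these papers and from \cite{HS} we take the strategy of reducing a nonlinear equation to a linear telescoping relation and then looking at poles. The way in which a Cauchy integral changes on repeatedly crossing its contour was used in \cite{PRY} to decide when the integral of an algebraic function is algebraic. These works start from a difference equation or a monodromy group. A general Laplace exponent provides neither, since it may have natural boundaries. We replace monodromy by abstract field automorphisms, and we look at poles in the killing rate $q$ instead of the space variable.

Section \ref{sec_results} states the classification. In Section \ref{sec_models} we apply it to tempered stable processes, and in Section \ref{sec_family} we present a new solvable family. The proofs are collected in Section \ref{sec_proofs}.

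\section{Processes with closed-form Wiener-Hopf factors}\label{sec_results}

We start with notation. Recall (see \cite[Theorem 45.2]{Sato}) that
\begin{align}
\phi^+(q,z)\,\phi^-(q,z)&=\frac{q}{q-\psi(z)},\qquad z\in\ii\R, \label{wh}\\
\ln\phi^\pm(q,z)&=\int_0^\infty t^{-1}e^{-qt}\,\e\big[e^{zX_t}-1;\ \pm X_t>0\big]\,\dd t. \label{spitzer}
\end{align}
Formula \eqref{spitzer} extends both factors, and identity \eqref{wh}, to the half-plane $H=\{\re(q)>0\}$. Throughout the paper we assume one of the following two conditions, and we fix a vertical line $\Lambda=\{\re(z)=c\}$ and a finite set $E\subset\Lambda$ accordingly.
\begin{itemize}
\item[(A1)] $\e[e^{aX_1}]<\infty$ for all $a$ in a non-empty open interval. Then $c$ is a point of this interval and $E=\emptyset$.
\item[(A2)] $\psi$ is real-analytic on $\ii\R\setminus E$ for a finite set $E$. Then $c=0$.
\end{itemize}
Condition (A1) asks for an exponential moment on one side only. Condition (A2), with $E=\{0\}$, holds for all processes with completely monotone jumps, stable processes included.

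We write $\M$ for the field of all meromorphic functions on $\CC\setminus E$. By $\K_L$ we denote the field of germs of meromorphic functions along the set $\{\re(z)\le c\}\setminus E$, and by $\K_R$ the corresponding field for $\{\re(z)\ge c\}\setminus E$. An element of $\K_L$ and an element of $\K_R$ that agree near $\Lambda\setminus E$ glue to an element of $\M$. By Lemma \ref{lem_ext} below, $\phi^+(q,\cdot)\in\K_L$ and $\phi^-(q,\cdot)\in\K_R$. The letters $Q$ and $\Delta$ always stand for open discs in $H$ and in $\{\re(z)<c\}$, respectively.

\subsection{Differentially algebraic functions}

\begin{definition}\label{def_DA}
A meromorphic function $F(q,z)$ on $Q\times\Delta$ is \emph{differentially algebraic} if $F$ and finitely many of its partial derivatives satisfy a non-trivial polynomial equation whose coefficients are meromorphic on $Q\times(\CC\setminus E)$. The discs may be chosen, and shrunk, at will.
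\end{definition}

The next statement is classical in substance \cite{Ostrowski}. It explains why a function that fails Definition \ref{def_DA} can be said to have no closed form.

\begin{proposition}\label{prop_closure}
The following are differentially algebraic: functions meromorphic on $Q\times(\CC\setminus E)$, functions of $q$ alone, and functions of $z$ alone. The class is closed under arithmetic operations, differentiation, taking primitives in either variable, solving algebraic or algebraic differential equations, and the substitution $F\mapsto g(F)$, where $g$ is any analytic function of one variable.
\end{proposition}

For instance, a formula may contain products over the roots of $\psi(z)=q$, and it may contain gamma or double gamma functions whose arguments depend on both $q$ and $z$.

\subsection{The classification}

\begin{definition}\label{def_types}
\begin{itemize}
\item[(i)] The process $X$ is \emph{of Doney type} if there are monic polynomials $A\in\K_L[q]$, $B\in\K_R[q]$ and a sign $\varepsilon=\pm1$ such that
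\begin{equation}\label{doney}
q-\psi(z)=\left(\frac{A(q,z)}{B(q,z)}\right)^{\varepsilon}\qquad\text{for $z$ near }\Lambda\setminus E .
\end{equation}
\item[(ii)] The exponent $\psi$ is \emph{of the first order} if on each component of $\Lambda\setminus E$ it satisfies an equation $P(\psi,\psi')=0$, where $P$ is a non-zero polynomial with coefficients in $\M$.
\item[(iii)] The exponent $\psi$ is \emph{algebroid} if on each component of $\Lambda\setminus E$ it is algebraic over $\M$.
\end{itemize}
\end{definition}

An algebroid exponent is of the first order. We can now state our main result.

\begin{theorem}\label{thm_pde}
The Wiener-Hopf factor $\phi^+(q,z)$ is differentially algebraic if and only if $X$ is of Doney type or $\psi$ is of the first order.
\end{theorem}

The second theorem concerns formulas in $z$ for a fixed rate $q$. Here we may use all of $\M$ and any countable stock of special functions of $z$ chosen in advance, and we may solve ordinary differential equations.

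\begin{theorem}\label{thm_ode}
The following statements are equivalent.
\begin{itemize}
\item[(i)] There is a countable family $\F$ of meromorphic functions on a disc $\Delta$ such that, for uncountably many $q\in H$, the function $\phi^+(q,\cdot)$ satisfies a non-trivial algebraic ordinary differential equation with coefficients in the field $\M(\F)$.
\item[(ii)] The same holds with a finite family $\F$ and for all $q\in H$.
\item[(iii)] The process $X$ is of Doney type or $\psi$ is algebroid.
\end{itemize}
\end{theorem}

The main content of both theorems is the necessity of the conditions. Sufficiency comes with a description of the factor.

\begin{proposition}\label{prop_formulas}
\begin{itemize}
\item[(i)] If \eqref{doney} holds, then $\phi^+=mA^{-\varepsilon}$, where $m$ is meromorphic on $H\times(\CC\setminus E)$.
\item[(ii)] If $\psi$ is algebroid, then for each $q\in H$ we have, locally in $z$,
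\begin{equation}\label{quadratures}
\partial_z\ln\phi^+(q,z)=\sum_{j=1}^n g_j(z)\int h_j(z)\,\dd z ,
\end{equation}
with $g_j,h_j$ algebraic over $\M$. If $\psi$ is algebraic over $\CC(z)$ and $X$ has exponential moments on both sides, then $g_j,h_j$ can be taken algebraic over $\CC(z)$.
\item[(iii)] If $\psi$ is of the first order, there is a non-zero linear partial differential operator $L$ with coefficients in $\M[q]$ such that $L\ln\phi^+$ is meromorphic on $H\times(\CC\setminus E)$.
\end{itemize}
\end{proposition}

In general these formulas contain a single-valued meromorphic function, which has to be identified from its zeros, poles and growth. Let us see where the known cases fit.

\begin{example}
Identity \eqref{doney} with $A=1$ or $B=1$ says that $\psi$ is meromorphic in a half-plane. This is the condition of Kuznetsov and Peng. For bounded positive jumps we have $A=1$, and $m$ is given by the infinite product of \cite[Theorem 1]{KP}.
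\end{example}

\begin{example}\label{ex_stable}
Let $X$ be strictly stable with index $\alpha$ and $\rho=\p(X_1>0)$, normalized by
\begin{equation}\label{stable}
-\psi(\ii\xi)=\xi^\alpha e^{-\pi\ii\alpha(\rho-1/2)},\qquad \xi>0,
\end{equation}
and take $E=\{0\}$. Since $z\psi'=\alpha\psi$, the exponent is of the first order, and it is algebroid when $\alpha$ is rational. If $\rho+k=l/\alpha$ for integers $k\ge0$ and $l$, then direct substitution gives \eqref{doney} with $\varepsilon=-1$ and
\[
A=\prod_{j=0}^{k-1}\big(q+(-1)^le^{\pi\ii\alpha(k-1-2j)}(-z)^\alpha\big),\qquad
B=\prod_{j=0}^{k}\big(q+(-1)^le^{\pi\ii\alpha(k-2j)}z^\alpha\big).
\]
The case $k<0$ is dual. Thus the three parts of Definition \ref{def_types} correspond to the three kinds of formulas in \cite{Doney,Kuz}.
\end{example}

\begin{example}
The NIG exponent is algebraic, so \eqref{quadratures} applies. The Meixner exponent, $\mu z-2\delta\ln\cos((az+b)/2)$ plus a constant, has a meromorphic derivative and so is of the first order. It has infinitely many branches in each half-plane, whereas under \eqref{doney} the function $\psi$ is a root of $A$ or of $B$. Hence the Meixner factor is differentially algebraic, but the statements of Theorem \ref{thm_ode} fail for it.
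\end{example}

\begin{remark}
Exceptional values of $q$ do occur in Theorem \ref{thm_ode}. Take $\psi(z)=1-(1-z^2)^a$ with $a\in(0,1)$ irrational. Statement (iii) fails for the reason just given, and yet $\phi^+(1,z)=(1-z)^{-a}$.
\end{remark}

\section{Generalized tempered stable processes}\label{sec_models}

In this section $X$ has arbitrary drift and Gaussian coefficient, and its L\'evy density is
\begin{equation}\label{gts}
\mathbf 1_{\{x>0\}}\,c_+e^{-\beta_+x}x^{-1-\alpha_+}+\mathbf 1_{\{x<0\}}\,c_-e^{-\beta_-|x|}|x|^{-1-\alpha_-},
\end{equation}
where $c_\pm>0$, $\beta_\pm>0$ and $\alpha_\pm\in[0,2)$. We take $\Lambda=\ii\R$ and $E=\emptyset$. The CGMY processes have $\alpha_+=\alpha_-=Y$, and VG is the case $Y=0$. By a \emph{fraction} we mean a rational number that is not an integer.

\begin{theorem}\label{thm_gts}
\begin{itemize}
\item[(a)] If both $\alpha_+$ and $\alpha_-$ are fractions, then for every $q>0$ the factor is given by \eqref{quadratures} with algebraic functions $g_j,h_j$.
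\item[(b)] If exactly one of $\alpha_\pm$ is a fraction, or if $\alpha_+=\alpha_-=0$, then $\phi^+$ is differentially algebraic, but the statements of Theorem \ref{thm_ode} fail.
\item[(c)] In all other cases $\phi^+$ is not differentially algebraic. Moreover, $\p(S_t\le x)$ satisfies no non-trivial linear partial differential equation with polynomial coefficients on $(0,\infty)^2$.
\end{itemize}
\end{theorem}

So for CGMY with irrational $Y$, and for $Y=1$, no formula of the kind described in Proposition \ref{prop_closure} exists, whatever special functions of one variable are admitted. For fractional $Y$ the branch points are not an obstacle. The VG process lies between these two cases, and its differential equation is easy to write down.

\begin{example}
Let $\alpha_\pm=0$ and suppose that there is no Gaussian part. Then $\psi'(z)=\mu+c_+/(\beta_+-z)-c_-/(\beta_-+z)$. The operator $L=\partial_z+\psi'(z)\partial_q$ annihilates $q-\psi(z)$, so \eqref{wh} gives $L\ln\phi^+=\psi'/q-L\ln\phi^-$. By \eqref{spitzer}, the first derivatives of $\ln\phi^\pm$ are bounded in $z$ on their half-planes. Liouville's theorem then shows that
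\[
L\ln\phi^+=R(q,z):=r_0(q)+\frac{r_+(q)}{\beta_+-z}+\frac{r_-(q)}{\beta_-+z}
\]
for three functions of $q$ alone, which we do not claim to be elementary. Integrating along characteristics we obtain, for $z$ near zero,
\[
\ln\phi^+(q,z)=\int_0^zR\big(q-\psi(z)+\psi(s),s\big)\,\dd s .
\]
\end{example}

\section{A new solvable family}\label{sec_family}

Theorem \ref{thm_pde} tells us where to look for further explicit factorizations. Here is a family of exponents of the first order for which the factor can be computed completely. It also shows that the Doney type contains more than the classical examples.

Let $\alpha\in(0,2)$, $\rho\in(0,1)$ and $\hat\rho=1-\rho$, with $\alpha\rho<1$ and $\alpha\hat\rho<1$. Put $\omega=\pi\alpha(\rho-1/2)$ and
\begin{equation}\label{bessel}
\psi(z)=\cos(\omega)-\cos\big(\alpha\arccos(z)-\pi\alpha\rho\big).
\end{equation}
This function satisfies $(1-z^2)(\psi')^2=\alpha^2\big(1-(\cos(\omega)-\psi)^2\big)$. Let $\Phi(s)$, $\re(s)\ge0$, denote $\e[\exp(-sS_{\ee(1)})]$ for the stable process \eqref{stable}. It is known explicitly in terms of double gamma functions \cite{Kuz}.

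\begin{theorem}\label{thm_bessel}
\begin{itemize}
\item[(i)] The function \eqref{bessel} is the Laplace exponent of a L\'evy process $X$ with no Gaussian part and with L\'evy density
\[
\frac{\alpha}{\pi}\Big(\sin(\pi\alpha\rho)\mathbf 1_{\{x>0\}}+\sin(\pi\alpha\hat\rho)\mathbf 1_{\{x<0\}}\Big)\frac{K_\alpha(|x|)}{|x|},
\]
where $K_\alpha$ is the modified Bessel function. It is meromorphic in neither half-plane.
\item[(ii)] Let $q=\cos(\omega)+\cosh(\alpha\gamma)$ with $\gamma\ge0$. Then for $\re(z)\le0$
\begin{equation}\label{bessel_factor}
\phi^+(q,z)=\frac{\Phi(e^\gamma s)\,\Phi(e^\gamma/s)}{|\Phi(\ii e^\gamma)|^2},\qquad\text{where } s+\frac1s=-2z .
\end{equation}
\item[(iii)] If $\rho+k=l/\alpha$ for integers $k\ge1$ and $l$, then $X$ is of Doney type. If $\alpha$ is irrational, then $\psi$ is not algebroid.
\end{itemize}
\end{theorem}

Smaller values of $q$ are reached by analytic continuation. Like \eqref{gts}, the L\'evy density behaves as a multiple of $|x|^{-1-\alpha}$ on each side of the origin and decays exponentially. The substitution in \eqref{bessel_factor} is familiar from boundary value problems in a wedge, see for example \cite{BEFHR}.

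\begin{example}
Let $\alpha\in(1/2,1)$ and $\rho=1/\alpha-1$. Then $\Phi(s)=(1-s^\alpha)/(1-s)$ by \cite{Doney}, and \eqref{bessel_factor} becomes
\[
\phi^+(q,z)=C(q)\,\frac{\cosh(\alpha\gamma)-\cos(\alpha\arccos(-z))}{\cosh(\gamma)+z},
\]
with $C(q)$ fixed by $\phi^+(q,0)=1$. The factor is elementary, although $\psi$ has a branch point in each half-plane.
\end{example}

\section{Proofs}\label{sec_proofs}

It is convenient to work with $u=1/\phi^+$ and $v=q/\phi^-$, so that \eqref{wh} reads $uv=q-\psi$.

\begin{lemma}\label{lem_ext}
There are open neighbourhoods $\Omega_L$ of $\{\re(z)\le c\}\setminus E$ and $\Omega_R$ of $\{\re(z)\ge c\}\setminus E$ such that $u$ is holomorphic on $H\times\Omega_L$, $v$ is holomorphic on $H\times\Omega_R$, and $uv=q-\psi$ for $z$ near $\Lambda\setminus E$. For no $q\in H$ does $u(q,\cdot)$ or $v(q,\cdot)$ vanish identically.
\end{lemma}

\begin{proof}
Since $\e[\min(1,|X_t|)]=O(\sqrt t)$ as $t\to0$, the integrals \eqref{spitzer} converge locally uniformly. Thus $u$ is continuous and zero-free on $H\times\{\re(z)\le0\}$ and holomorphic in the interior. The same holds for $v$ on $H\times\{\re(z)\ge0\}$.

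If $c=0$, cover $\ii\R\setminus E$ by discs centred on the axis in which $\psi$ is analytic. Define $u=(q-\psi)/v$ on their right halves and $v=(q-\psi)/u$ on their left halves. If $c>0$, define $u=(q-\psi)/v$ on a strip $0\le\re(z)<c'$, where $c'>c$ and $\e[e^{c'X_1}]<\infty$. The case $c<0$ is symmetric. The extensions are continuous by \eqref{wh}, hence holomorphic by Morera's theorem.
\end{proof}

For $\nu=(\nu_1,\nu_2)\ne(0,0)$ we write $\partial^\nu=\partial_q^{\nu_1}\partial_z^{\nu_2}$ and $|\nu|=\nu_1+\nu_2$, and we put
\[
y_\nu(q)=\partial^\nu\ln u(q,\cdot)\in\K_L,\qquad \hat y_\nu(q)=\partial^\nu\ln v(q,\cdot)\in\K_R,\qquad f_\nu(q)=\partial^\nu\ln(q-\psi).
\]
Then
\begin{equation}\label{additive}
y_\nu(q)+\hat y_\nu(q)=f_\nu(q)\qquad\text{near }\Lambda\setminus E .
\end{equation}
The function $f_\nu$ is a polynomial in $(q-\psi)^{-1}$ whose coefficients are polynomials in $\psi',\psi'',\dots$, and
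\begin{equation}\label{top}
f_\nu(q)=(-1)^{|\nu|-1}(|\nu|-1)!\,\frac{(-\psi')^{\nu_2}}{(q-\psi)^{|\nu|}}+\text{lower powers of }\frac1{q-\psi}.
\end{equation}
In particular it is a \emph{rational} function of $q$. Everything below rests on this fact.

The next lemma is a version of an argument of Ostrowski and Kolchin; compare \cite{HS}.

\begin{lemma}\label{lem_ostrowski}
Let a group $G$ act by automorphisms on a field $W$ of characteristic zero, and let $W_0$ be a $G$-stable subfield. Suppose that $y_1,\dots,y_n\in W$ are algebraically dependent over $W_0$ and that $gy_j-y_j\in W_0$ for all $g\in G$ and all $j$. Then there exist $G$-invariant elements $l_1,\dots,l_n\in W_0$, not all zero, and $h\in W_0$ such that
\[
gh-h=\sum_j l_j\,(gy_j-y_j),\qquad g\in G .
\]
\end{lemma}

\begin{proof}
For $P\in W_0[Y_1,\dots,Y_n]$, let $P^g$ be obtained by applying $g$ to the coefficients and replacing each $Y_j$ by $Y_j+(gy_j-y_j)$. Then $P^g(y)=g(P(y))$. Order the monomials by degree, and lexicographically within each degree. Among the non-zero polynomials vanishing at $y$, choose $P$ with the smallest leading monomial and with leading coefficient one. The polynomial $P^g$ vanishes at $y$ and has the same leading term, so $P^g=P$.

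The map $P\mapsto P^g$ commutes with the derivatives $\partial/\partial Y_j$. As $P$ is not constant, one of its partial derivatives, possibly $P$ itself, has degree exactly one. Write it as $\sum_jl_jY_j-h$. Its invariance is the assertion of the lemma.
\end{proof}

We now come to the central step.

\begin{lemma}\label{lem_core}
Let $J$ be a finite set of non-zero multi-indices, let $d\ge1$, and let $V$ be a finite-dimensional $\M$-vector space of meromorphic functions on $\Delta$. Suppose that, for infinitely many $q\in H$, the functions $y_\nu(q)$, $\nu\in J$, are annihilated by a non-zero polynomial $P_q$ of degree at most $d$ with coefficients in $V$. If $X$ is not of Doney type, then there exist $N\ge1$ and polynomials $l_\nu$ over $\M$, indexed by $\nu\in J$ with $|\nu|=N$ and not all zero, such that
\begin{equation}\label{symbol}
\sum_{\nu\in J,\ |\nu|=N}l_\nu(\psi)\,(-\psi')^{\nu_2}=0
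\end{equation}
on every component of $\Lambda\setminus E$ on which $\psi$ is transcendental over $\M$.
\end{lemma}

\begin{proof}
\emph{Step 1: a substitute for the monodromy group.}
Let $\Lambda_1,\dots,\Lambda_p$ be the components of $\Lambda\setminus E$, and let $\K_r$ be the field of germs of meromorphic functions along $\Lambda_r$. Restriction embeds $\K_L$ and $\K_R$ in every $\K_r$, and embeds $\K_L$ in the field of meromorphic functions on $\Delta$. All these fields have the cardinality of the continuum.

Fix an algebraically closed field $U\supset\K_1$ of larger cardinality, and regard $\K_L$ and $\K_R$ as subfields of $U$ through $\K_1$. Embed the meromorphic functions on $\Delta$ in $U$ over $\K_L$, so that $V\subset U$. Likewise choose embeddings $\iota_r:\K_r\to U$ over $\K_L$, with $\iota_1$ the inclusion. By the choice of $U$, the composite embedding $\K_R\to\K_r\to U$ extends to an automorphism $\theta_r$ of $U$. We take $\theta_1$ to be the identity. (Under (A1) we have $p=1$, and the $\theta_r$ can be ignored.) Define
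\[
G_L=\Aut(U/\K_L),\qquad G_R=\Aut(U/\K_R),\qquad G=\langle G_L,G_R,\theta_1,\dots,\theta_p\rangle .
\]
These are plain field automorphisms; they need not respect differentiation.

Since $U$ is algebraically closed of characteristic zero, the fixed fields of $G_L$ and $G_R$ are $\K_L$ and $\K_R$. An element fixed by $G$ is therefore given by some $a\in\K_L$ and also by some $b\in\K_R$. The equality $\theta_rb=b=a$ says that $a$ and $b$ have the same image in $\K_r$. So they agree near every $\Lambda_r$ and glue to an element of $\M$. Conversely, all the generators fix $\M$. Thus
\begin{equation}\label{fixed}
U^G=\M .
\end{equation}

Let $\psi_r\in U$ and $f_{\nu,r}\in U(q)$ be the images under $\iota_r$ of $\psi$ and $f_\nu$, restricted to $\Lambda_r$. Identity \eqref{additive} becomes $y_\nu(q)+\theta_r\hat y_\nu(q)=f_{\nu,r}(q)$. Hence, for every value $q\in H$ and all $\sigma\in G_L$, $\tau\in G_R$,
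\begin{equation}\label{cocycle}
\sigma y_\nu-y_\nu=0,\qquad \tau y_\nu-y_\nu=\tau f_{\nu,1}-f_{\nu,1},\qquad \theta_ry_\nu-y_\nu=\theta_rf_{\nu,1}-f_{\nu,r}.
\end{equation}

\emph{Step 2: turning $q$ into an indeterminate.}
The coefficients of $P_q$ may depend on $q$ in an arbitrary way, and we deal with this by taking an ultrapower. Choose distinct numbers $q_1,q_2,\dots$ for which $P_{q_n}$ exists, and a non-principal ultrafilter on $\mathbb N$. Let $W$ be the field of sequences in $U$, two sequences being identified when they agree on a set of the ultrafilter. The group $G$ acts on $W$ termwise. The constant sequences form a copy of $U$, and the sequences in $\M$ form a subfield $\M^*$, which $G$ fixes pointwise. Let $\bq\in\M^*$ and $\mathbf y_\nu\in W$ be the classes of $(q_n)$ and $(y_\nu(q_n))$. A non-zero polynomial has finitely many roots, so $\bq$ is transcendental over $U$.

Finitely many elements of $U$ that are linearly independent over $\M$ remain so over $\M^*$, as one sees term by term. In other words, $U$ and $\M^*$ are linearly disjoint over $\M$. Complete $\bq$ to a transcendence basis $\{\bq\}\cup\Xi$ of $\M^*$ over $\M$, and let $(e_b)$ be a vector space basis of $\M^*$ over $\M(\bq,\Xi)$. By linear disjointness, $\{\bq\}\cup\Xi$ is algebraically independent over $U$, and the $e_b$ are linearly independent over $U(\bq,\Xi)$. The ring
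\[
W_0=\bigoplus_b U(\bq,\Xi)\,e_b
\]
is a domain algebraic over a field, so it is a field. It contains $U$ and $\M^*$, and $G$ acts on it through the coefficients in $U$. A rational function fixed by $G$ has coefficients in $U^G$ once it is written in lowest terms with a normalized denominator. Therefore \eqref{fixed} gives $W_0^G=\M^*$.

Expand the coefficients of each $P_{q_n}$ in a fixed basis of $V$. Since the degrees are bounded, the sequence $(P_{q_n})$ defines a non-zero polynomial over $W_0$ that annihilates $(\mathbf y_\nu)_{\nu\in J}$. Relations \eqref{cocycle} hold for $\mathbf y_\nu$, with the rational functions $f_{\nu,r}$ evaluated at $\bq$. So $g\mathbf y_\nu-\mathbf y_\nu\in U(\bq)\subset W_0$ for the generators of $G$, and hence for all $g\in G$.

\emph{Step 3: a telescoping relation.}
Lemma \ref{lem_ostrowski} provides $l_\nu\in\M^*$, not all zero, and $h\in W_0$ with $gh-h=\sum_\nu l_\nu(g\mathbf y_\nu-\mathbf y_\nu)$. Put $\hat h=\sum_\nu l_\nu f_{\nu,1}(\bq)-h$. The three relations \eqref{cocycle} translate into
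\begin{equation}\label{telescoper}
h\text{ is fixed by }G_L,\qquad \hat h\text{ is fixed by }G_R,\qquad h+\theta_r\hat h=\sum_{\nu\in J}l_\nu f_{\nu,r}(\bq)\quad(1\le r\le p).
\end{equation}
We may assume that $l_\nu\in\M(\bq)$ and $h,\hat h\in U(\bq)$. To see this, first replace $l_\nu,h,\hat h$ by their coordinates along one vector $e_b$, chosen so that the coordinates of the $l_\nu$ are not all zero. This preserves \eqref{telescoper} and gives $l_\nu\in\M(\bq,\Xi)$ and $h,\hat h\in U(\bq,\Xi)$. Then substitute integers for the finitely many elements of $\Xi$ that occur, in such a way that no denominator vanishes and some $l_\nu$ stays non-zero. The substitution commutes with $G$, so it also preserves \eqref{telescoper}.

\emph{Step 4: poles in $q$.}
Let $Z$ and $\hat Z$ be the sets of those poles in $U$ of the rational functions $h$ and $\hat h$ that are transcendental over $\M$. Both sets are finite, $Z$ is stable under $G_L$, and $\hat Z$ is stable under $G_R$. Consequently
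\[
A(q)=\prod_{\zeta\in Z}(q-\zeta)\in\K_L[q],\qquad B(q)=\prod_{\zeta\in\hat Z}(q-\zeta)\in\K_R[q].
\]
The poles of $l_\nu$ are algebraic over $\M$, and $f_{\nu,r}$ has no pole other than $\psi_r$. So by \eqref{telescoper} the sets $Z$ and $\theta_r\hat Z$ can differ only by the single point $\psi_r$.

If $|Z|>|\hat Z|$, then for every $r$ the set $Z$ is the disjoint union of $\theta_r\hat Z$ and $\{\psi_r\}$. This means that $A=(q-\psi)B$ near every $\Lambda_r$. In the same way, $|Z|<|\hat Z|$ gives $B=(q-\psi)A$. In both cases $X$ is of Doney type, which we have excluded.

Hence $|Z|=|\hat Z|$, and so $Z=\theta_r\hat Z$ for all $r$. In particular $Z=\hat Z$, and this set is stable under all of $G$. By \eqref{fixed} the polynomial $A$ has coefficients in $\M$. Its roots are transcendental over $\M$, so $Z$ is empty. It follows that the right-hand side of \eqref{telescoper} has no pole at $\psi_r$ whenever $\psi_r$ is transcendental over $\M$. Let $N$ be the largest $|\nu|$ with $l_\nu\ne0$. By \eqref{top}, the vanishing of the coefficient of $(\bq-\psi_r)^{-N}$ is the image under $\iota_r$ of equation \eqref{symbol}. It remains to clear the denominators of the $l_\nu$.
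\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_closure}]
We use two standard facts about ordinary or partial differential fields of characteristic zero \cite[Chapter II, \S8]{Kolchin}. The elements that are differentially algebraic over a given differential subfield form a differential field. An element that is differentially algebraic over this larger field already belongs to it. It is therefore enough to show that each new function $F_1$ satisfies a non-trivial equation with differentially algebraic coefficients. Functions of one variable satisfy $\partial_qF_1=0$ or $\partial_zF_1=0$, and primitives satisfy $\partial_qF_1=F$ or $\partial_zF_1=F$. If $F$ is not constant, $F_1=g(F)$ satisfies $(\partial_zF)\,\partial_qF_1-(\partial_qF)\,\partial_zF_1=0$. The remaining cases are immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_formulas}]
(i) By Lemma \ref{lem_ext} and \eqref{doney} we have $A^\varepsilon/u=vB^{\varepsilon}$ near $\Lambda\setminus E$. The left-hand side is meromorphic on the left of $\Lambda$ and the right-hand side on the right, so they glue to the required function $m$. If one of $A(q_0,\cdot)$, $B(q_0,\cdot)$ vanishes identically for some $q_0\in H$, then so does the other, and the factor $q-q_0$ can be cancelled. After such cancellations, $m(q,\cdot)\in\M$ for every $q\in H$.

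(ii) We may assume that $\psi\not\equiv0$. Fix $q$ and put $y=\partial_z\ln\phi^+$ and $\hat y=\partial_z\ln\phi^-$. Then $y+\hat y=f:=\psi'/(q-\psi)$, and $f$ is algebraic over $\M$ on each component $\Lambda_r$. In an algebraic closure of $\M$, to which the derivation extends uniquely, take all conjugates of these $p$ functions. Let $g_1,\dots,g_n$ be a basis of their span over $\CC$. The operator given by the ratio of Wronskians
\[
Lw=\frac{\operatorname{Wr}(g_1,\dots,g_n,w)}{\operatorname{Wr}(g_1,\dots,g_n)}
\]
does not depend on the basis, so its coefficients are Galois invariant and lie in $\M$. It annihilates $f$ on every component. Thus $Ly=-L\hat y$ near $\Lambda\setminus E$, and so $Ly\in\M$. Variation of constants gives \eqref{quadratures}.

Under the additional assumptions we take $c=0$, $E=\emptyset$ and perform the same construction over $\CC(z)$. After multiplication by a polynomial, $L$ has polynomial coefficients. By \eqref{spitzer}, the $j$-th derivatives of $y$ on $\re(z)\le0$ and of $\hat y$ on $\re(z)\ge0$ are bounded by $\int_0^\infty t^{-1}e^{-t\re(q)}\e[|X_t|^{j+1}]\,\dd t<\infty$. So $Ly$ is an entire function of polynomial growth, that is, a polynomial. Variation of constants now produces functions $h_j$ algebraic over $\CC(z)$.

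(iii) Consider first a component $\Lambda_r$ on which $\psi$ is transcendental over $\M$. The field $F_r=\M(\psi,\psi')\subset\K_r$ has finite degree $d_r$ over $\M(\psi)$. Differentiating the minimal equation of $\psi'$ shows that $\psi''\in F_r$, so $F_r$ contains all derivatives of $\psi$. For $1\le|\nu|\le n$ the function $f_\nu$ therefore defines an element of
\[
T_r=(q-\psi)^{-n}F_r[q]\,/\,F_r[q].
\]
Every non-zero $l\in\M[q]$ acts invertibly on $T_r$, because $l(\psi)\ne0$. Thus $T_r$ is a vector space over $\M(q)$. Filtering by the order of the pole gives $n$ quotients, each equal to $F_r$ with $q$ acting as $\psi$. Hence $T_r$ has dimension $nd_r$.

There are $n(n+3)/2$ multi-indices with $1\le|\nu|\le n$, and for large $n$ this exceeds $n\sum_rd_r$. So there exist $l_\nu\in\M[q]$, not all zero, such that $\sum_\nu l_\nu f_\nu$ is a polynomial in $q$ on all these components. For each remaining component, multiply all the $l_\nu$ by the $n$-th power of the minimal polynomial of $\psi$ over $\M$. Then $\sum_\nu l_\nu f_\nu$ is a polynomial in $q$ on every component. For large $k$ the operator $L=\partial_q^k\circ\sum_\nu l_\nu\partial^\nu$ annihilates $\ln(q-\psi)$. It is non-zero and has no term of order zero. By \eqref{additive}, $L\ln u=-L\ln v$ near $\Lambda\setminus E$, and the two sides glue to a meromorphic function on $H\times(\CC\setminus E)$.
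\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pde}]
Sufficiency follows from parts (i) and (iii) of Proposition \ref{prop_formulas} together with Proposition \ref{prop_closure}.

Conversely, let $\phi^+$ be differentially algebraic. Then so is $\partial_z\ln u$. Hence finitely many of the $y_\nu$ satisfy a non-trivial polynomial relation with coefficients meromorphic on $Q\times(\CC\setminus E)$. For all but countably many $q\in Q$, each non-zero coefficient restricts to a non-zero element of $\M$. So Lemma \ref{lem_core} applies with $V=\M$. If $X$ is not of Doney type, then on each component either $\psi$ is algebraic over $\M$ or \eqref{symbol} holds. Distinct $\nu$ with $|\nu|=N$ have distinct $\nu_2$, so \eqref{symbol} is a non-trivial polynomial relation between $\psi$ and $\psi'$. Thus $\psi$ is of the first order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ode}]
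Assume (iii). If $X$ is of Doney type, let $\F$ consist of the coefficients of $A$. The proof of Proposition \ref{prop_formulas}(i) shows that $\phi^+(q,\cdot)\in\M(\F)$ for all $q$. If $\psi$ is algebroid, the relation $Ly\in\M$ in the proof of Proposition \ref{prop_formulas}(ii) is the required equation. This gives (ii), and (ii) implies (i).

Assume (i). We may enlarge $\F$ so that it is closed under differentiation. For uncountably many $q$, the function $y_{(0,1)}(q)$ is then differentially algebraic over the ordinary differential field $\M(\F)$. After clearing denominators, its equation is a polynomial in $y_{(0,1)}(q),\dots,y_{(0,n)}(q)$ whose coefficients lie in the $\M$-span of finitely many monomials in $\F$. There are countably many choices for $n$, for the degree and for this set of monomials, so one choice serves infinitely many $q$. Apply Lemma \ref{lem_core} with $J=\{(0,1),\dots,(0,n)\}$. Suppose that $X$ is not of Doney type and that $\psi$ is transcendental over $\M$ on some component. There \eqref{symbol} reads $l(\psi)(\psi')^N=0$ with $l\ne0$. But $l(\psi)\ne0$ and $\psi'\ne0$, since $\psi$ is transcendental. This contradiction proves (iii).
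\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gts}]
Put $\chi_\alpha(w)=w^\alpha$ for $\alpha\notin\{0,1\}$ and $\chi_\alpha(w)=w^\alpha\ln(w)$ for $\alpha\in\{0,1\}$. The L\'evy-Khintchine formula (see \cite[Proposition 4.2]{CT}) gives $\psi=\psi_0+a+b$. Here $\psi_0$ is a polynomial, and $a$ and $b$ are non-zero multiples of $\chi_{\alpha_+}(\beta_+-z)$ and $\chi_{\alpha_-}(\beta_-+z)$. We work with germs at $z=0$. Let $a_j$ be the germ obtained from $a$ after $j$ turns around $\beta_+$ in the right half-plane, and let $b_k$ be obtained from $b$ after $k$ turns around $-\beta_-$ in the left half-plane. Loops of the first kind do not change any $b_k$, and loops of the second kind do not change any $a_j$. We always have $a_1\ne a$ and $b_1\ne b$. If $\alpha_+$ is a fraction then $a$ is algebraic, and otherwise the $a_j$ are all distinct. The same holds for $b$.

Part (a) now follows from Proposition \ref{prop_formulas}(ii). From here on we assume that $\alpha_+$ and $\alpha_-$ are not both fractions. Then $\psi$ has infinitely many branches, so it is not algebroid.

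Next we show that $X$ is not of Doney type. By symmetry it is enough to exclude $A=(q-\psi)B$. Continuing the identity $A(\psi(z),z)=0$ in the left half-plane, we find that all the germs $\psi_0+a+b_k$ are roots of $A$. Hence $\alpha_-$ is a fraction. The root $\psi_0+a+b_1$ of $A$ differs from $\psi$, so it is a root of $B$. Continuing in the right half-plane, we find that all the germs $\psi_0+a_j+b_1$ are roots of $B$. Hence $\alpha_+$ is a fraction too, a contradiction.

It remains to decide when $\psi$ is of the first order. For all values of the parameters,
\[
a'=-\frac{\alpha_+}{\beta_+-z}\,a+s_+,\qquad b'=\frac{\alpha_-}{\beta_-+z}\,b+s_-,
\]
with rational functions $s_\pm$. Thus $\psi,\psi'\in\M(a,b)$. If one index is a fraction, this field has transcendence degree at most one over $\M$, so $\psi$ is of the first order. If both indices are zero, then $\psi'$ is rational. Together with Theorems \ref{thm_pde} and \ref{thm_ode} this proves (b).

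In case (c) the functions $-\alpha_+/(\beta_+-z)$ and $\alpha_-/(\beta_-+z)$ are different. The linear equations expressing $\psi,\psi'$ through $a,b$ can then be solved, and $\M(\psi,\psi')=\M(a,b)$. A relation $P(a,b)=0$ over $\M$ would continue to $P(a_j,b_k)=0$ for all $j,k$. A polynomial that vanishes on a product of two infinite sets is zero. So $\M(\psi,\psi')$ has transcendence degree two over $\M$, and $\psi$ is not of the first order. By Theorem \ref{thm_pde}, $\phi^+$ is not differentially algebraic.

Finally, let $F(t,x)=\p(S_t\le x)$ on $(0,\infty)^2$ and $F=0$ elsewhere. Suppose that $DF=0$ on $(0,\infty)^2$ in the sense of distributions, where $D\ne0$ has polynomial coefficients. (A polynomial right-hand side can be removed by differentiation.) On $\R^2$ the distribution $DF$ has finite order and is supported on $\{tx=0\}$, so $(tx)^nDF=0$ for large $n$. Taking Laplace transforms, we obtain a non-zero operator with polynomial coefficients that annihilates $\iint e^{-qt+zx}F(t,x)\,\dd t\,\dd x=-\phi^+(q,z)/(qz)$. Then $\phi^+$ would be differentially algebraic, which it is not.
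\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bessel}]
(i) The function \eqref{bessel} is analytic in the plane cut along $(-\infty,-1]$ and $[1,\infty)$. It is continuous up to each side of the cuts, vanishes at zero, and is $O(|z|^\alpha)$ at infinity. For $\eta>0$ we have $\arccos(\cosh(\eta)+\ii0)=-\ii\eta$ and $\arccos(-\cosh(\eta)+\ii0)=\pi-\ii\eta$. Therefore
\[
\im\psi(\cosh(\eta)+\ii0)=\sin(\pi\alpha\rho)\sinh(\alpha\eta),\qquad
\im\psi(-\cosh(\eta)+\ii0)=-\sin(\pi\alpha\hat\rho)\sinh(\alpha\eta).
\]
In particular $\psi$ jumps across both cuts. Cauchy's formula for $(\psi(z)-\psi'(0)z)/z^2$ gives
\[
\psi(z)=\psi'(0)z+\frac1\pi\int_{|r|>1}\frac{z^2}{r^2(r-z)}\,\im\psi(r+\ii0)\,\dd r .
\]
For $r>1$ and $|\re(z)|<1$ the kernel equals $\int_0^\infty(e^{zx}-1-zx)e^{-rx}\,\dd x$. For $r<-1$ it equals minus the same integral over $(-\infty,0)$. Integration by parts shows that
\[
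\int_0^\infty e^{-x\cosh(\eta)}\sinh(\alpha\eta)\sinh(\eta)\,\dd\eta=\frac{\alpha}{x}\int_0^\infty e^{-x\cosh(\eta)}\cosh(\alpha\eta)\,\dd\eta=\frac{\alpha K_\alpha(x)}{x}.
\]
By Fubini's theorem we obtain the L\'evy-Khintchine formula with the stated density.

(ii) Let $\hat\Phi$ be the analogue of $\Phi$ for the dual stable process. By \eqref{wh} and \eqref{stable},
\begin{equation}\label{stable_wh}
\Phi(-\ii\xi)\,\hat\Phi(\ii\xi)=\big(1+\xi^\alpha e^{-\ii\omega}\big)^{-1},\qquad\xi>0 .
\end{equation}
Darling's integral (see \cite{Darling,Heyde,Doney}; the case $\alpha=1$ follows by continuity) states that
\[
\ln\Phi(s)=-\frac{\sin(\pi\rho)}{\pi}\int_0^\infty\frac{\ln(1+(sy)^\alpha)}{y^2+2y\cos(\pi\rho)+1}\,\dd y,\qquad s>0 .
\]
The substitution $y\mapsto1/y$ and analytic continuation give the known identities
\begin{equation}\label{inversion}
\Phi(1/s)=s^{\alpha\rho}\Phi(s),\qquad\hat\Phi(1/s)=s^{\alpha\hat\rho}\hat\Phi(s),\qquad\re(s)\ge0,\ s\ne0 .
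\end{equation}

For $\re(z)\le0$ put $g_+(z)=\Phi(e^\gamma s)\Phi(e^\gamma/s)$, where $s+1/s=-2z$. For $\re(z)\ge0$ put $g_-(z)=\hat\Phi(e^\gamma s)\hat\Phi(e^\gamma/s)$, where $s+1/s=2z$. In each case both roots $s$, $1/s$ lie in the closed right half-plane, and the expression is symmetric in them. So $g_\pm$ are analytic in their open half-planes and continuous up to the axis. The functions $1/\Phi$ and $1/\hat\Phi$ are Laplace exponents of killed subordinators, hence zero-free and $O(1+|s|)$. Thus $g_\pm$ are bounded and zero-free, with reciprocals of polynomial growth. The same is true of $\phi^\pm(q,\cdot)$.

Let $z=\ii\sinh(\eta)$ with $\eta\in\R$, and put $\xi=e^\eta$ and $w=\xi^\alpha e^{-\ii\omega}$. Since $\arccos(z)=\pi/2-\ii\eta$, we have
\[
q-\psi(z)=\cosh(\alpha\gamma)+\frac12\Big(w+\frac1w\Big)=\frac{(1+we^{\alpha\gamma})(1+we^{-\alpha\gamma})}{2w}.
\]
Apply \eqref{stable_wh} at the points $\xi e^{\gamma}$ and $\xi e^{-\gamma}$, and apply \eqref{inversion} to the two factors coming from the second point. As $w=(-\ii\xi)^{\alpha\rho}(\ii\xi)^{\alpha\hat\rho}$, this gives
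\[
\frac1{q-\psi(z)}=2e^{\alpha\gamma}\,\Phi(-\ii\xi e^\gamma)\,\Phi\Big(\frac{e^\gamma}{-\ii\xi}\Big)\,\hat\Phi(\ii\xi e^\gamma)\,\hat\Phi\Big(\frac{e^\gamma}{\ii\xi}\Big)=2e^{\alpha\gamma}g_+(z)g_-(z).
\]
By \eqref{wh}, $\phi^+/g_+=2qe^{\alpha\gamma}g_-/\phi^-$ on $\ii\R$. The two sides glue to a zero-free entire function of polynomial growth, which is a constant. Setting $z=0$ gives \eqref{bessel_factor}.

(iii) Put $\vartheta=\alpha\arccos(-z)$ and $\hat\vartheta=\alpha\arccos(z)=\pi\alpha-\vartheta$. The function
\[
P_n(q,x)=\prod_{j=0}^n\Big(q-\cos(\omega)+(-1)^l\cos\big(x+(n-2j)\pi\alpha\big)\Big)
\]
is entire and even in $x$. An even entire function of $\arccos(z)$ is analytic outside $(-\infty,-1]$. Therefore $B=P_k(q,\hat\vartheta)\in\K_R[q]$ and $A=P_{k-1}(q,\vartheta)\in\K_L[q]$. Since $\alpha\rho=l-k\alpha$, the factor of $B$ with $j=0$ equals $q-\psi$. The other factors multiply to $P_{k-1}(q,-\vartheta)=A$. So \eqref{doney} holds with $\varepsilon=-1$. Finally, $\arccos(z)+2\pi n$ is a branch of $\arccos(z)$ for every integer $n$. When $\alpha$ is irrational these give infinitely many branches of $\psi$, so $\psi$ is not algebroid.
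\end{proof}

\end{document}
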